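\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\R{\mathbb{R}}

\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{A short proof that low-rank approximations of the identity matrix
have many large elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

How well can a real matrix of rank at most $n$ approximate the $N\times N$
identity matrix, element by element? The least possible error is the
Kolmogorov width $d_n(B_1^N,\ell_\infty^N)$; see~\cite{K74,Gl86} for
estimates and~\cite{A09} for their use in combinatorics. This note concerns
matrices with
\begin{equation}
    \label{approx}
    |A_{i,j}-\delta_{i,j}|\le 1/3,\qquad 1\le i,j\le N.
\end{equation}
The smallest rank compatible with~\eqref{approx} has order $\ln N$. It is
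attained by Gram matrices of normalized random sign vectors, and the lower
bound comes from a comparison of volumes (Lemma~\ref{volume} below).

B.S.~Kashin asked whether~\eqref{approx} and $n\asymp\ln N$ force a fixed
share of the elements to exceed $cn^{-1/2}$ in modulus. Yu.~Malykhin~\cite{M25}
showed that they do, by proving an estimate for all $n$ and $N$
(Corollary~\ref{original} below). His proof uses the minimal volume ellipsoid
and a theorem of Giannopoulos~\cite{G95} on its contact points, which
refines one of Szarek and Talagrand~\cite{ST89}. A second range of parameters
is treated with Auerbach bases.

We show that none of these tools is needed: it is enough to take $8n$ columns
of the matrix at random. One argument then covers all $n$ and $N$, and it
gives a threshold of order $n^{-1/2}$ throughout. As in~\cite{M25}, let
$F_A^*(\gamma)$ be the proportion of the $N^2$ pairs $(i,j)$ for which
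$|A_{i,j}|>\gamma$.

\begin{theorem}
    If $N\ge2$ and an $N\times N$ matrix $A$ of rank $n$
    satisfies~\eqref{approx}, then
    $$
    F_A^*\Bigl(\frac1{45\sqrt n}\Bigr)\ge
    \frac{\ln N}{1280\,n\ln(2+\frac{n}{\ln N})}.
    $$
\end{theorem}

\begin{corollary}[the theorem of~\cite{M25}]
    \label{original}
    Under the same assumptions, with $c=1/1280$,
    $$
    F_A^*\bigl(c\max\{n^{-3/2}\ln N,\,n^{-1}\}\bigr)\ge
    c\,\frac{\ln N}{n\ln(2+\frac{n}{\ln N})}.
    $$
\end{corollary}
Indeed, Lemma~\ref{volume} gives $\ln N<3n$, so this threshold is at most
$3cn^{-1/2}<1/(45\sqrt n)$, and $F_A^*$ is nonincreasing. When
$n/\ln N\to\infty$, the threshold in the Theorem is of strictly larger order.

\begin{corollary}[Kashin's question]
    If in addition $n\le K\ln N$, then $A$ has at least
    $N^2/(1280K\ln(2+K))$ elements of modulus greater than $1/(45\sqrt n)$.
\end{corollary}

The proof needs two elementary facts.

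\begin{lemma}
    \label{volume}
    If an $M\times M$ matrix $B$ of rank at most $r$ satisfies
    $|B_{i,j}-\delta_{i,j}|\le2/5$ for all $i,j$, then $M\le15^r$.
\end{lemma}
\begin{proof}
    Give the column space of $B$ the $\ell_\infty$ norm. The columns have norm
    at most $7/5$ and mutual distances at least $1/5$. The open balls of radius
    $1/10$ around them are therefore disjoint and lie in a ball of radius
    $3/2$. Compare volumes.
\end{proof}

Call a vector a \emph{short combination} of $u^1,\ldots,u^k$ if it equals
$\sum_l t_lu^l$ with $\sum_l t_l^2\le1$.

\begin{lemma}
    \label{short}
    In any list $u^0,\ldots,u^k$ of vectors of an $n$-dimensional space, all
    but at most $2n$ terms are short combinations of the other $k$ terms.
\end{lemma}
\begin{proof}
    Let $P$ be the orthogonal projection of $\R^{k+1}$ onto the subspace
    $\{a\colon\sum_l a_lu^l=0\}$, which has codimension at most $n$. The
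    numbers $1-P_{s,s}$ are nonnegative and their sum is this codimension.
    Hence $P_{s,s}\ge1/2$ for all but at most $2n$ indices $s$. For such an
    $s$ put $a=Pe_s$. Then $\sum_l a_l^2=a_s=P_{s,s}\ge1/2$, so
    $$
    u^s=-\sum_{l\ne s}\frac{a_l}{a_s}\,u^l,\qquad
    \sum_{l\ne s}\frac{a_l^2}{a_s^2}=\frac1{a_s}-1\le1.\qedhere
    $$
\end{proof}

Both facts are standard. The numbers $1-P_{s,s}$ are known as leverage scores,
and the symmetry argument by which we apply Lemma~\ref{short} to a random
sample is that of Cohen et al.~\cite[proof of Theorem~1]{C15}. Subsets whose
short combinations cover a given set were studied, under the name of
volumetric spanners, in~\cite{HKM,BMV}. The idea of grouping rows by the
positions of their large elements and bounding each group by volume is
Malykhin's~\cite{M25}. Our contribution is to run this count on a random,
redundant set of columns. Most columns are then represented exactly, so the
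complementary subspace of~\cite{M25} and the tuning of its dimension
disappear, as does the preliminary removal of dense columns.

\begin{proof}[Proof of the Theorem]
    Put $\gamma=1/(45\sqrt n)$, $\varkappa=F_A^*(\gamma)$, $k=8n$ and
    $m=4k\varkappa$. Write $v^j$ for the $j$th column of $A$.

    Draw $i,j_1,\ldots,j_k$ independently and uniformly from $\{1,\ldots,N\}$,
    and let $\Lambda_i=\{l\colon|A_{i,j_l}|>\gamma\}$. Consider two conditions:
    \begin{itemize}
        \item[(a)] $v^i$ is a short combination of $v^{j_1},\ldots,v^{j_k}$;
        \item[(b)] $|\Lambda_i|\le m$.
    \end{itemize}
    The $k+1$ drawn columns play symmetric roles, so by Lemma~\ref{short}
    condition~(a) fails with probability at most $2n/(k+1)<1/4$. The mean of
    $|\Lambda_i|$ is $k\varkappa$, so by Markov's inequality (b) fails with
    probability at most $1/4$. We may therefore fix $j_1,\ldots,j_k$ so that
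    the set $I$ of indices $i$ satisfying both (a) and (b) has more than $N/2$
    elements. Thus $|I|\ge(N+1)/2\ge\sqrt N$.

    For each $j\in I$ write $v^j=\sum_l t^j_lv^{j_l}$ with
    $\sum_l(t^j_l)^2\le1$. Given $\Lambda\subset\{1,\ldots,k\}$, let
    $I_\Lambda=\{i\in I\colon\Lambda_i=\Lambda\}$. The matrix
    $$
    B_{i,j}=\sum_{l\in\Lambda}A_{i,j_l}t^j_l,\qquad i,j\in I_\Lambda,
    $$
    has rank at most $|\Lambda|$, and by the Cauchy--Schwarz inequality
    $$
    |A_{i,j}-B_{i,j}|=\Bigl|\sum_{l\notin\Lambda}A_{i,j_l}t^j_l\Bigr|
    \le\gamma\sqrt k<\frac1{15}.
    $$
    Since $1/3+1/15=2/5$, Lemma~\ref{volume} gives
    $|I_\Lambda|\le15^{|\Lambda|}$. Summing over $\Lambda$ and using (b), we
    obtain for every $\lambda\in(0,1]$
    $$
    \sqrt N\,\lambda^m\le\sum_{i\in I}\lambda^{|\Lambda_i|}
    \le\sum_\Lambda(15\lambda)^{|\Lambda|}=(1+15\lambda)^k\le e^{120n\lambda}.
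    $$
    Take $\lambda=(2+n/\ln N)^{-10}$. Then $\lambda\le2^{-9}\ln N/n$, so the
    right-hand side is at most $N^{1/4}$. Hence $\lambda^{-m}\ge N^{1/4}$,
    that is,
    $$
    320\,n\varkappa\ln\Bigl(2+\frac n{\ln N}\Bigr)\ge\frac14\ln N.\qedhere
    $$
\end{proof}

We close by noting that the logarithm in the denominator cannot be dropped,
even if all nonzero elements are counted. Let $q\ge2$, $N=q^2$, and index rows
and columns by pairs of residues modulo $q$. Let the element in position
$((a,b),(a',b'))$ be one third of the number of true equalities among
$$
a=a',\qquad b=b',\qquad a+b=a'+b'.
$$
Any two of these force $(a,b)=(a',b')$, so~\eqref{approx} holds. The matrix is
a sum of three matrices of rank $q$, whence $n\le3q$, and the share of its
nonzero elements is at most $3/q\le9/n$. This is $o(\ln N/n)$ as $q\to\infty$,
and it matches the bound of the Theorem up to a constant factor.

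\end{document}
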